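\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ex}{ex}
\setlist[enumerate]{label=(\roman*)}
\title{The Exact Tur\'an Number of the 6-Cycle\\ in the Plane and on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex_{\mathcal P}(n,C_6)$ be the largest size of a planar graph of order $n$ with no $6$-cycle. Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao proved that $\ex_{\mathcal P}(n,C_6)\le \frac52n-7$ for $n\ge18$, with equality when $n\equiv10\pmod{18}$. We determine $\ex_{\mathcal P}(n,C_6)$ for every $n$. For $n\ge18$ it equals $\lfloor 5n/2\rfloor-7$, apart from exactly nineteen orders, the largest being $140$, at which it is one less. We also remove the planarity hypothesis: a $C_6$-free graph of Euler genus $g$ on $n\ge18$ vertices has at most $(5n+7g)/2-7$ edges. We characterize equality for $n\ge20$. On every surface, the integer part of this bound is attained for all $n\ge49(g+16)$, and the coefficient $49$ is best possible.
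\end{abstract}
{\bf Keywords}\ \ Planar Tur\'an number, Extremal graph, Euler genus

\section{Introduction and Main Results}

Graphs are finite and simple unless we say otherwise. Surfaces are closed and connected, and a surface of Euler characteristic $2-g$ has \emph{Euler genus} $g$. We write $\ex_\Sigma(n,H)$ for the largest number of edges in an $H$-free graph on $n$ vertices that embeds in the surface $\Sigma$. For the sphere this is the \emph{planar Tur\'an number} $\ex_{\mathcal P}(n,H)$.

Dowden \cite{D} introduced planar Tur\'an numbers and gave bounds for $C_4$ and $C_5$ that are attained infinitely often. Lan, Shi and Song \cite{LSS} showed that $\ex_{\mathcal P}(n,C_6)\le18(n-2)/7$, and this was improved as follows.

\begin{theorem}[Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao \cite{G}]\label{thm:old}
If $n\ge18$, then $\ex_{\mathcal P}(n,C_6)\le\frac52n-7$. Equality holds if also $n\equiv10\pmod{18}$.
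\end{theorem}

Later work has turned to longer cycles. The conjecture made in \cite{G} for $C_k$ was proved for $k=7$ in \cite{SWY,GLZ} and disproved for $k\ge11$ in \cite{CLLS}; see \cite{BLNZ} for $k=8$ and a recent overview. To our knowledge, Theorem~\ref{thm:old} has remained the best result for $C_6$. Our first theorem gives the exact value at every order. Put
\[
\mathcal E=\{18,22,26,32,36,40,44,50,54,58,68,72,76,86,90,104,108,122,140\}.
\]

\begin{theorem}\label{thm:plane}
Let $n\ge1$, and write $n-1=4q+r$ with $0\le r\le3$. Then
\[
\ex_{\mathcal P}(n,C_6)=
\begin{cases}
9q+\binom{r+1}{2}&\text{if } n\le17,\\
5n/2-8&\text{if } n\in\mathcal E,\\
\lfloor5n/2\rfloor-7&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The second theorem treats all surfaces, orientable or not.

\begin{theorem}\label{thm:surface}
If $\Sigma$ has Euler genus $g$ and $n\ge49(g+16)$, then
\[
\ex_\Sigma(n,C_6)=\left\lfloor\frac{5n+7g}{2}\right\rfloor-7.
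\]
The formula fails for every $n\equiv g\pmod2$ with $20\le n<49(g-2)$.
\end{theorem}

Both results rest on a description of the graphs that attain the linear bound. We need four triangulated discs, which we name as in \cite{G}.
\begin{itemize}
\item $B_{4,a}$ is a triangle with an interior vertex joined to its three vertices.
\item $B_{5,a}$ is $B_{4,a}$ with a vertex of degree $3$ inserted in one of its three faces. Its graph is $K_5^-$, that is, $K_5$ minus an edge.
\item $B_{5,b}$ is a $4$-cycle with an interior vertex joined to its four vertices.
\item $B_{5,d}$ is $B_{4,a}$ with one more triangle glued along a boundary edge.
\end{itemize}

\begin{definition}
A \textbf{frame} in $\Sigma$ is a graph $H$ of girth $7$, cellularly embedded in $\Sigma$, with all degrees in $\{2,3\}$ and all faces of length $7$. A \textbf{pair} is an edge whose ends both have degree $2$.

An \textbf{expansion} of $H$ is obtained as follows. Contract a set $M$ of vertex-disjoint pairs, possibly empty. Replace each contracted pair by a copy of $B_{5,b}$ or $B_{5,d}$, with two nonadjacent boundary vertices as terminals. Replace each other vertex $v$ by a copy of $B_{5,a}$, with $\deg v$ boundary vertices as terminals. Assign the terminals of each piece bijectively to its incident edges in $H/M$, and identify the two terminals assigned to each edge.
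\end{definition}

The main step is the $2$-connected case. Here $\delta(G)$ is the minimum degree.

\begin{theorem}\label{thm:core}
Let $G$ be a $2$-connected $C_6$-free graph with $n\ge6$ vertices, $e$ edges and $\delta(G)\ge3$. Let $\Sigma$ be a surface of least Euler genus $g$ in which $G$ embeds. Then $e\le(5n+7g)/2-7$. If equality holds, then $G$ is an expansion of a frame in $\Sigma$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $G$ be a $C_6$-free graph with $n\ge18$ vertices and $e$ edges that embeds in a surface $\Sigma$ of Euler genus $g$. Then $e\le(5n+7g)/2-7$. For $n\ge20$, equality holds if and only if $G$ is an expansion of a frame in $\Sigma$.
\end{theorem}

It remains to know the orders of the expansions.

\begin{theorem}\label{thm:construct}
\leavevmode
\begin{enumerate}
\item Some frame in the sphere has an expansion of order $n$ if and only if $n$ is even, $n\ge16$ and $n\notin\mathcal E$.
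\item Let $\Sigma$ have Euler genus $g$. If $n\equiv g\pmod 2$ and $n\ge49(g+16)$, then some frame in $\Sigma$ has an expansion of order $n$. If $n<49(g-2)$, then none does.
\end{enumerate}
\end{theorem}

Several ideas come from \cite{G}: triangular-blocks, the local estimation of $7f+2n-5e$ (where $f$ counts faces), the shortening of faces at copies of $B_{5,a}$, and the reduction to the $2$-connected case. The construction of \cite{G}, generalized in \cite{CLLS}, is the planar expansion with $M=\emptyset$. The discs $B_{5,b}$ and $B_{5,d}$ have contribution zero in the estimates of \cite{G}, but are not used in its construction. Our upper bound does not assume Theorem~\ref{thm:old}. It merges short faces with the triangular-blocks, which gives a count that works on every surface and identifies the cases of equality.

\section{Proof of Theorem~\ref{thm:construct}: Extremal Graph Construction}

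Let $w(H)$ denote the number of vertices of degree $2$ in $H$.

\begin{lemma}\label{lem:count}
Let $H$ be a frame in a surface $\Sigma$ of Euler genus $g$, and let $w=w(H)$. Then $H$ has $4w+14(g-2)$ vertices of degree $3$. An expansion with $|M|=p$ is $C_6$-free, embeds in $\Sigma$, and has $n$ vertices and $e$ edges, where
\begin{equation}\label{eq:order}
n=18w-4p+49(g-2),\qquad e=(5n+7g)/2-7.
\end{equation}
\end{lemma}

\begin{proof}
If $t$ vertices have degree $3$, then $H$ has $(3t+2w)/2$ edges and $(3t+2w)/7$ faces. Euler's formula gives $t=4w+14(g-2)$. There are $t+w-p$ pieces and $(3t+2w)/2-p$ identifications. Hence $n=7t/2+4w-4p$ and $e=9(t+w-2p)+8p$, which gives \eqref{eq:order}.

Two pieces share at most one vertex, and the discs can be drawn along $H/M$. So the expansion is simple and embeds in $\Sigma$. A cycle within one piece has length at most $5$. Any other cycle traces a closed trail in $H/M$, and this trail is a cycle because the degrees are at most $3$. Crossing a piece takes at least as many edges as the piece replaces vertices of $H$. So such a cycle has length at least $7$.
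\end{proof}

Call a $7$-face \emph{open} if it can be labelled $v_0v_1\dots v_6$ so that $v_0,v_3,v_4$ have degree $2$. Call it \emph{wide} if the labelling can be chosen so that $v_1$ has degree $2$ as well.

A \emph{claw step} in an open face of a frame adds a vertex $x$, the edge $xv_0$, and two paths $xy'yv_3$ and $xz'zv_4$. The three new faces have length $7$. The distances among $v_0,v_3,v_4$ in the old frame are $3,3,1$, so the girth remains $7$. Thus a claw step gives a frame, raises $w$ by $1$, and creates the wide face $xy'yv_3v_4zz'$.

\begin{lemma}\label{lem:grow}
Suppose that a frame $H$ in $\Sigma$ has $p$ disjoint pairs, including the pairs $v_0v_1$ and $v_3v_4$ of a wide face. Then for each $k\ge0$ there is a frame in $\Sigma$ with $w(H)+k$ vertices of degree $2$ and $p+\lfloor k/2\rfloor$ disjoint pairs.
\end{lemma}

\begin{proof}
A claw step in the wide face destroys $v_0v_1$ and $v_3v_4$, and creates the pairs $yy'$ and $zz'$. The face $xv_0v_1v_2v_3yy'$ is now open, since $v_1$ is opposite the edge $yy'$. A claw step in this face destroys only $yy'$, and creates two pairs on a new wide face. Now repeat.
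\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construct}(i)]
By Lemma~\ref{lem:count}, a frame in the sphere has $w\ge7$. Clearly $p\le\lfloor w/2\rfloor$. The frame $C_7$ has $w=7$ and three disjoint pairs. One claw step turns it into a frame with $w=8$ and four disjoint pairs. Applying Lemma~\ref{lem:grow} to these two frames gives $\lfloor w/2\rfloor$ disjoint pairs for every $w\ge7$. So the orders of expansions are exactly
\[
18w-98-4p\qquad(w\ge7,\ 0\le p\le\lfloor w/2\rfloor).
\]
For fixed $w$ they form a progression with difference $4$:
\[
\begin{array}{c|ccccc}
w&7&9&11&13&15\\ \hline
n&16\text{--}28&48\text{--}64&80\text{--}100&112\text{--}136&144\text{--}172
\end{array}
\]
\[
\begin{array}{c|cccc}
w&8&10&12&14\\ \hline
n&30\text{--}46&62\text{--}82&94\text{--}118&126\text{--}154
\end{array}
\]
For $w\ge14$ there is no gap between the progressions for $w$ and $w+2$. The even numbers $n\ge16$ that are missed form the set $\mathcal E$.
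\end{proof}

For other surfaces we glue embedded graphs along faces.

\begin{lemma}\label{lem:glue}
Let $H_1,H_2$ be disjoint cellularly embedded graphs with degrees in $\{2,3\}$ and girth at least $7$. In each, remove a face bounded by an $\ell$-cycle, where $\ell\in\{7,8\}$. Identify the two cycles so that no two vertices of degree $3$ are identified. The resulting graph lies in the connected sum of the surfaces, has degrees in $\{2,3\}$ and girth at least $7$, and has $w(H_1)+w(H_2)-\ell$ vertices of degree $2$.
\end{lemma}

\begin{proof}
Only the girth needs an argument. Let $C$ be the common cycle. A cycle contained in neither $H_1$ nor $H_2$ contains, in each of them, a path that meets $C$ exactly in its ends and uses no edge of $C$. An arc of $C$ of length at most $4$ closes such a path, so both paths have length at least $3$. They have no common end, since no vertex has degree $4$. So the cycle has length at least $8$.
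\end{proof}

A wide face can be glued to an open face: match its vertices $v_2,v_5,v_6$ with the vertices $v_0,v_3,v_4$ of the open face. A \emph{port} is a face bounded by an $8$-cycle whose degrees alternate between $2$ and $3$. Any two ports can be glued. We use three building blocks.

\subsubsection*{The cap $Q$ and the projective frame $R$.}

Take cycles $U=u_0u_1\dots$ and $D=d_0d_1\dots d_{3r-1}$, and the \emph{spokes} $u_{2i}d_{3i}$ for $0\le i<r$. Indices are read cyclically. For $Q$ let $|U|=8$ and $r=4$, and for $R$ let $|U|=r=7$. The $r$ heptagons
\[
u_{2i}u_{2i+1}u_{2i+2}d_{3i+3}d_{3i+2}d_{3i+1}d_{3i}
\]
are faces. In $Q$ they form an annulus, and we make $U$ a face. In $R$ they form a M\"obius band with boundary $D$. We fill $D$ with a disc as follows.
\begin{itemize}
\item In $Q$, draw a path $d_{11}zd_4$, cutting off a heptagon. In the remaining $9$-gon, join a new vertex to $d_5,d_7,d_{10}$ by paths of lengths $2,3,1$, respectively.
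\item In $R$, draw paths $d_{20}zd_4$ and $d_8z'd_{13}$, cutting off two heptagons. In the remaining $15$-gon, draw a new path $x_1x_2x_3$. Join $x_1$ to $d_7,d_{14}$ by paths of lengths $1,2$. Join $x_2$ to $d_{16}$ by a path of length $2$. Join $x_3$ to $d_{19},d_5$ by paths of lengths $1,2$.
\end{itemize}
All faces in the disc have length $7$, and all degrees are $2$ or $3$.

We check the girth. Let $A$ consist of $D$ and the one or two paths drawn first, and let $T$ be the tree drawn afterwards. The graph $A$ has girth $7$. Any two leaves of $T$ are at distance at least $3$ in $T$. Two leaves at distance at most $3$ in $A$ are consecutive on the $9$-gon or $15$-gon, and their distances in $A$ and $T$ add up to $7$. Hence a cycle of $A\cup T$ that contains just one leaf-to-leaf path of $T$ has length at least $7$. One that contains two such paths has length at least $8$.

A cycle that uses spokes contains a path in the disc between the ends of two spokes. This path begins and ends with edges of $D$, and $D$ has no chord. So its length is at least $3$, with equality only for consecutive spokes, whose ends on $U$ are nonadjacent. A cycle with two spokes therefore has length at least $3+2+2$ or $4+2+1$. A cycle with more spokes has length at least $10$. Thus $Q$ and $R$ have girth $7$.

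The graph $Q$ lies in the sphere and has $w(Q)=11$. It has the port $U$ and, disjoint from it, an open face with $z,d_1,d_2$ of degree $2$. The graph $R$ is a frame in the projective plane with $w(R)=10$. It has two disjoint open faces, given by $z,d_1,d_2$ and by $z',d_{10},d_{11}$.

\subsubsection*{The piece $K$.}

We use the following standard facts about Klein's map $\{7,3\}_8$; see \cite[Chapter 8]{CM} and \cite{CD}. It is a cubic graph of girth $7$ in the orientable surface of genus $3$. Its faces have length $7$, and its automorphism group is transitive on flags. Its Petrie polygons, the closed walks that turn alternately left and right, have length $8$.

By the girth, a Petrie polygon is a cycle. Some automorphism moves it one step along itself and exchanges its sides. It is therefore nonseparating, since otherwise the orientable genus would be even. Cut along it and cap both holes with discs. The resulting graph $K$ lies in the orientable surface of Euler genus $4$. It has two disjoint ports, all its other faces have length $7$, and $w(K)=8$. Its cycles project to closed nonbacktracking walks in Klein's graph, so its girth is $7$.

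\begin{proof}[Proof of Theorem~\ref{thm:construct}(ii)]
The last assertion follows from \eqref{eq:order}, since $p\le w/2$.

For $k\ge0$, glue $Q$, then $k$ copies of $K$, then another $Q$ in a chain along their ports. This gives a frame in the orientable surface of Euler genus $4k$, with $w=14$ and an open face.

To add a crosscap to a frame with an open face, make a claw step and glue the new wide face to an open face of $R$. This raises $w$ by $4$ and leaves an open face. Doing this to $R$ itself gives a frame in the Klein bottle with $w=14$ and an open face. Its orientable double cover is a frame in the torus with $w=28$ and two disjoint open faces. Using this frame in place of $R$ adds a handle, raises $w$ by $22$, and again leaves an open face.

Every surface arises from one of the chains by adding at most one handle or at most four crosscaps. After one more claw step, $\Sigma$ thus has a frame with a wide face and $w\le14+22+1=37$. By Lemma~\ref{lem:grow}, for every $w\ge49$ it has a frame with $w$ vertices of degree $2$ and eight disjoint pairs.

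Now $N=n-49(g-2)$ is even and at least $18\cdot49$. Choose $p\in\{0,\dots,8\}$ with $18\mid N+4p$, and put $w=(N+4p)/18\ge49$. By \eqref{eq:order}, the expansion has order $n$.
\end{proof}

\section{Definitions and Preliminaries}

In this section and the next, $G$ and $\Sigma$ are as in Theorem~\ref{thm:core}. An embedding of a connected graph in a surface of least Euler genus is cellular \cite{Y}. So every embedding of $G$ in $\Sigma$ is cellular, and no cellular embedding of $G$ in any surface has more faces. We fix an embedding in $\Sigma$ with as many $3$-faces as possible.

A \emph{corner} consists of two consecutive edges at a vertex. Since $\delta(G)\ge3$, facial walks do not backtrack, and \emph{distinct corners never consist of the same two edges}. A closed nonbacktracking walk of length at most $6$ is either a cycle or two triangles traversed in succession. In particular, faces of length at most $5$ are cycles.

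A \emph{wheel set} is a set of five vertices whose induced subgraph contains the graph of $B_{5,b}$. Any five vertices spanning at least nine edges form a wheel set. A face is \emph{inner} if it has length $3$ or $4$, or if it is a $5$-face whose vertices form a wheel set. All other faces are \emph{outer}.

\begin{lemma}\label{lem:faces}
\leavevmode
\begin{enumerate}
\item Every $6$-face is a walk $vabvcdv$ on five distinct vertices, and the edges at $v$ have the cyclic order $va,\dots,vb,vc,\dots,vd$.
\item No edge lies on two $4$-faces.
\item A cycle of length at most $5$ with two vertices in a wheel set lies within that set.
\item Let $\{a,b,c,x\}$ be a clique, and let $d$ be a fifth vertex such that $da,dc$ form a corner of an inner face. Then $da$ lies on no outer $5$-face.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The face is not a cycle, so it has the form $vabvcdv$ with $b\ne c$ and $a\ne d$. Replace it by the two triangles $vab$ and $vcd$. This only changes the corners $\{vb,vc\},\{vd,va\}$ into $\{va,vb\},\{vc,vd\}$. Suppose that $a=c$, or $b=d$, or the cyclic order at $v$ is $va,\dots,vc,vb,\dots,vd$. In each case the corners at $v$ still form a single cycle. We obtain a cellular embedding with more faces, a contradiction.

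(ii) Let $abcd$ and $abc'd'$ be distinct $4$-faces. Their corners differ, so $c\ne c'$ and $d\ne d'$. As $bcdad'c'b$ is not a $6$-cycle, we may assume $c'=d$. Then $bd$ is an edge of the second face and a chord of the first. Redraw it inside the first face. This creates two $3$-faces and destroys at most one, contrary to the choice of the embedding.

(iii) Otherwise the cycle contains a path of length $2$, $3$ or $4$ that meets the set exactly in its two ends. Any two vertices of $B_{5,b}$ are joined in it by paths of lengths $2$, $3$ and $4$. So $G$ contains $C_6$.

(iv) Within $S=\{a,b,c,d,x\}$, the vertex $d$ is joined to each other vertex by paths of lengths $2$, $3$ and $4$. Suppose that an outer $5$-face $F$ has the corner $da,dd'$. Then $d'\ne c$. If $d'\notin S$, follow $F$ from $d$ through $d'$ until it returns to $S$. This path extends to a $6$-cycle. So $d'\in\{b,x\}$, and $S$ spans at least nine edges. By (iii), $V(F)=S$, so $F$ is inner, a contradiction.
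\end{proof}

As in \cite{G}, a \emph{triangular-block} is a maximal set of $3$-faces that is connected through common edges. The first assertion of the next lemma is proved for plane graphs in \cite{G}.

\begin{lemma}\label{lem:blocks}
A triangular-block $B$ has at most five vertices. If it has five, and $xy$ lies on exactly one of its faces, then $B$ contains an $x$--$y$ path of length $4$. If $B$ contains all faces at some vertex, then $B$ is one of the discs $B_{4,a},B_{5,a},B_{5,b},B_{5,d}$.
\end{lemma}

\begin{proof}
Consider any set of $3$-faces that is connected through common edges and spans five vertices. Suppose that $xy$ lies on exactly one of them. List the faces, starting with that one, so that each shares an edge with an earlier face. The fifth vertex first appears in a face $upq$, where $pq\ne xy$ lies on exactly one earlier face. Distinct $3$-faces have distinct vertex sets. So either there are just two earlier faces, or the earlier faces span a $K_4$. In both cases $pq$ lies on an $x$--$y$ path of length $3$ in their union. Inserting $u$ gives an $x$--$y$ path of length $4$.

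This proves the second assertion. If $B$ had six vertices, we could list its faces in the same way until a sixth vertex appeared in a face $uxy$. The earlier faces would then supply a path completing a $6$-cycle.

Now suppose that all faces at a vertex $h$ belong to $B$. If $\deg h=4$, any further face of $B$ uses two consecutive edges of the $4$-cycle around $h$. Two such faces would close up the surface and give $n=5$. So $B$ is $B_{5,b}$ or $B_{5,a}$.

We may therefore assume that every such vertex has degree $3$. The triangle around $h$ is not a face, since $n>4$. So each further face of $B$ consists of an edge of this triangle and the fifth vertex. Two such faces would surround a vertex of degree $4$. Hence $B$ is $B_{4,a}$ or $B_{5,d}$.
\end{proof}

\begin{definition}
A \textbf{patch} is a maximal set of inner faces connected through common edges. We regard it as the surface obtained by gluing these faces along their common edges only. An edge on no inner face is a \textbf{trivial patch}, whose boundary consists of the two sides of the edge. A patch is \textbf{thick} if it is one of the four discs in Lemma~\ref{lem:blocks}, and \textbf{thin} otherwise.
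\end{definition}

The patches partition $E(G)$. Let $\kappa(v)$ be the number of corners of outer faces at $v$. Call $v$ \emph{interior} if $\kappa(v)=0$, and a \emph{junction} if $\kappa(v)\ge2$. If $\kappa(v)\ge1$, the outer corners cut the edges at $v$ into $\kappa(v)$ runs of consecutive edges, called \emph{fans}. Each fan lies in one patch, and the fans of a patch correspond to the boundary vertices of its surface. A patch may have several fans at one vertex, but a thick patch has at most one.

For a patch $P$ we use the following quantities:
\begin{itemize}
\item $\chi(P)$ is its Euler characteristic, equal to $1$ for a trivial patch;
\item $i(P)$ is the number of its interior vertices;
\item $j(P)$ is the number of its fans at junctions;
\item $m(P)$ is the number of its vertices $v$ with $\kappa(v)=1$ that lie on an outer $5$-face;
\item $\varepsilon(P)=\sum_F(|F|-3)$, summed over the faces of $P$.
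\end{itemize}

\begin{lemma}\label{lem:patch}
Let $P$ be a patch.
\begin{enumerate}
\item We have $j(P)\ge2$, and hence $\chi(P)\le1$.
\item If $P$ is thick, it shares no edge with an outer $5$-face.
\item If $P$ is thin, then $2i(P)+m(P)\le4\varepsilon(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (ii). Suppose that the $3$-face of $P$ on a boundary edge has an interior third vertex. A $5$-face on that edge would then give a $6$-cycle. The only other boundary edges are the two at the vertex of degree $2$ in $B_{5,d}$, and Lemma~\ref{lem:faces}(iv) applies to them.

Next we prove (iii), writing $i,m,\varepsilon$ for short. A trivial patch has $i=m=0$, so let $P$ be nontrivial.

\smallskip\noindent\textbf{Case 1: some edge of $P$ has both ends in a wheel set $S$.}
By Lemma~\ref{lem:faces}(iii), $V(P)\subseteq S$ and no outer $5$-face shares an edge with $P$. So $m=0$. If $\varepsilon=0$, then $i=0$ by Lemma~\ref{lem:blocks}, as $P$ is thin. Suppose that $\varepsilon\ge1$. Since $n\ge6$, the patch has boundary edges, and they form a graph with all degrees even. So at least three vertices of $P$ are not interior, and $i\le2$, as required.

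\smallskip\noindent\textbf{Case 2: there is no such edge.}
All faces of $P$ now have length $3$ or $4$. We claim:
\begin{quote}
$(*)$ If $v$ is counted by $m$, and its outer face is $vaa'b'b$, then $va$ or $vb$ lies on a $4$-face of $P$.
\end{quote}
Otherwise both edges lie on $3$-faces. The third vertices of these faces lie on $vaa'b'b$, since $G$ is $C_6$-free. As corners are distinct, the faces are $vab'$ and $vba'$. But then the five vertices span nine edges, so $vaa'b'b$ is inner. This proves $(*)$. In particular, if $\varepsilon=0$, then $i=m=0$.

Let $abcd$ be a $4$-face of $P$. By Lemma~\ref{lem:faces}(ii), the faces of $P$ adjacent to it are $3$-faces. Their third vertices lie outside $abcd$, because corners are distinct. These vertices all coincide, because $G$ is $C_6$-free. The $3$-faces cannot occupy opposite edges of $abcd$, as this would give a wheel set. So there are at most two of them. If there are two, they have the form $abx,bcx$, and $\deg b=3$.

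If $P$ is a single $4$-face, its vertices are junctions and $i=m=0$. Otherwise $P$ consists of one triangular-block $B$ and $\varepsilon$ faces of length $4$, each glued to $B$ along a path with one or two edges. A vertex of such a $4$-face that is not on this path has a fan with just two edges, so it is a junction. The ends of the path are not interior.

The block $B$ is not $B_{5,a}$ or $B_{5,b}$, so it surrounds at most one vertex. Together with $(*)$, this gives
\[
i\le\varepsilon+1,\qquad m\le2\varepsilon,\qquad i+m\le|V(B)|\le5.
\]
If $\varepsilon\ge2$, then $2i+m\le\varepsilon+6\le4\varepsilon$. If $\varepsilon=1$ and $i\le1$, then $2i+m\le4$.

There remains the case $\varepsilon=1$, $i=2$. Here $B$ is $B_{4,a}$ or $B_{5,d}$, and the $4$-face $abcd$ is glued along $abc$. The vertex $b$ has degree $3$ in $B$, so it forms a clique with its neighbors $a,c,x$. By Lemma~\ref{lem:faces}(iv), neither $da$ nor $dc$ lies on an outer $5$-face. Hence $m=0$ by $(*)$, and (iii) follows.

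\smallskip
Finally we prove (i). If $P$ misses an edge of $G$, then by $2$-connectivity at least two vertices meet edges both in $P$ and outside $P$. These vertices are junctions. If $P$ contains every edge, it has at least six vertices. So it falls under Case~2 and contains a $4$-face. We saw that some vertex of this face is a junction, and all fans at that vertex lie in $P$. Thus $j(P)\ge2$. In particular $P$ has nonempty boundary, so $\chi(P)\le1$.
\end{proof}

Call a patch \emph{deficient} if it is $B_{5,a}$ and has exactly two junctions. Its third boundary vertex is its \emph{tip}. Let $\tau(F)$ be the number of tips on an outer face $F$.

\begin{lemma}\label{lem:tips}
If $\tau(F)\ge1$, then $|F|-\tau(F)\ge7$.
\end{lemma}

\begin{proof}
At each tip on $F$, replace the two edges through the tip by the edge joining the two junctions of its patch. The new closed walk has length $|F|-\tau(F)$. It does not backtrack, since at each of these junctions it passes between different patches.

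Suppose that its length is at most $6$. Then a new edge $xy$ lies on a cycle of length $\ell\in\{3,4,5,6\}$ that avoids the other three vertices of its patch. The patch contains an $x$--$y$ path of length $7-\ell$, so $G$ contains $C_6$.
\end{proof}

\section{Proof of Theorem~\ref{thm:core}}

Let $f$ be the number of faces. By Euler's formula,
\[
\sigma:=5n+7g-14-2e=5e-7f-2n.
\]
We write $\sigma$ as a sum of charges, redistribute them so that all are nonnegative, and then examine the case $\sigma=0$.

Suppose that a patch $P$ has $e_P$ edges, $f_P$ faces and $\beta_P$ fans. Its boundary has length $\beta_P$, so
\[
2e_P=3f_P+\varepsilon(P)+\beta_P,\qquad \chi(P)=\beta_P+i(P)-e_P+f_P.
\]
Hence $5e_P-7f_P=3\beta_P+2\varepsilon(P)+i(P)-\chi(P)$. Also $\sum_P\beta_P=\sum_{F\text{ outer}}|F|=\sum_v\kappa(v)$. Summing over the patches gives
\[
\sigma=\sum_{F\text{ outer}}(|F|-7)+\sum_v(2\kappa(v)-2)+\sum_P\bigl(2\varepsilon(P)+i(P)-\chi(P)\bigr).
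\]
In the middle sum, an interior vertex contributes $-2$, a junction contributes $(\kappa(v)-2)+\kappa(v)$, and any other vertex contributes $0$. Therefore
\begin{equation}\label{eq:charge}
\sigma=\sum_{F\text{ outer}}(|F|-7)+\sum_{v\text{ junction}}(\kappa(v)-2)+\sum_P\bigl(j(P)+2\varepsilon(P)-i(P)-\chi(P)\bigr).
\end{equation}
The terms of \eqref{eq:charge} are the initial charges of the outer faces, junctions and patches.

A \emph{segment} is a part of an outer facial walk between two consecutive visits to junctions. Each segment runs along one patch, and $P$ has exactly $j(P)$ segments. We use two rules.
\begin{enumerate}[label=(R\arabic*)]
\item Each deficient patch receives $1$ from the outer face at its tip.
\item For each of its segments, a thin patch $P$ sends $\frac12$ to the outer face containing that segment. For each vertex counted by $m(P)$, it sends $\frac12$ to the outer $5$-face at that vertex.
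\end{enumerate}

\begin{lemma}\label{lem:final}
All final charges are nonnegative.
\end{lemma}

\begin{proof}
The charge of a junction is nonnegative and does not change. We consider the other objects in turn.

\smallskip\noindent\textbf{Case 1: patches.}
A patch $B_{5,a}$ starts with $j(P)-3$ and ends with $0$. Any other thick patch has charge $j(P)-2\ge0$. By Lemma~\ref{lem:patch}, a thin patch ends with at least $j(P)/2-\chi(P)\ge0$.

\smallskip\noindent\textbf{Case 2: faces of length at least $7$.}
Such a face ends with at least $|F|-7-\tau(F)$, which is nonnegative by Lemma~\ref{lem:tips}. That lemma also shows that shorter faces pay nothing.

\smallskip\noindent\textbf{Case 3: outer $5$-faces.}
All patches along the face are thin, by Lemma~\ref{lem:patch}(ii). If the face has $r$ junctions, it has $r$ segments and $5-r$ vertices with $\kappa=1$. It receives $\frac52$ and ends with $\frac12$.

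\smallskip\noindent\textbf{Case 4: $6$-faces.}
Write the face as $vabvcdv$. Since $v$ is a junction, each segment lies in one of the triangles $vab$ and $vcd$. It suffices to show that each triangle has an edge in a thin patch, for then the face receives at least $1$.

Suppose that all edges of $vab$ lie in thick patches. If they lie in one patch, they form its whole boundary, and $a,b$ are not junctions. This contradicts Lemma~\ref{lem:patch}(i). If all the patches involved are copies of $B_{4,a}$, there are thus three of them. Their interior vertices form a $6$-cycle with $v,a,b$.

So one of the patches, say $P$, has five vertices. By Lemma~\ref{lem:blocks}, the triangle lies in $V(P)$, since otherwise we get a $6$-cycle. Hence an edge of another thick patch $P'$ has both ends in $V(P)$. Then $V(P)$ spans at least nine edges and is a wheel set. Lemma~\ref{lem:faces}(iii) gives $V(P')\subseteq V(P)$. But $P$ and $P'$ together have at least $8+6$ edges, too many for five vertices.
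\end{proof}

Thus $\sigma\ge0$, which is the required inequality. From now on assume $\sigma=0$, so that every final charge is zero.

\begin{lemma}\label{lem:equal}
Every junction has $\kappa=2$, every patch is thick, and every outer face satisfies $|F|-\tau(F)=7$. Every patch other than $B_{5,a}$ has exactly two junctions.
\end{lemma}

\begin{proof}
The assertions on junctions and on thick patches follow from their charges. By Case~3 there is no outer $5$-face.

Suppose that $vabvcdv$ is a $6$-face. It receives exactly $1$, so the triangle $vab$ contains exactly one segment of a thin patch. Since $\kappa(v)=2$, Lemma~\ref{lem:faces}(i) shows that $va$ and $vb$ are the end edges of one fan. Let $P$ be the patch containing this fan.

If $P$ is thin, the segment must be $vabv$. It is a boundary component of $P$ with just one fan at a junction. As $j(P)\ge2$, there is another boundary component. So $\chi(P)\le0$, and $P$ ends with positive charge. If $P$ is thick, then $ab$ lies in a thin patch. So $v,a,b$ are junctions, and the boundary of $P$ is not a triangle. Then $P$ has charge $j(P)-2\ge1$. Both cases are impossible.

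Hence all outer faces have length at least $7$. By Case~2, they satisfy $|F|-\tau(F)=7$ and receive nothing. A thin patch would send them positive charge, so there is none.
\end{proof}

Place a node in each patch, and join two nodes through each junction. This gives a loopless multigraph $H_0$ with degrees in $\{2,3\}$. It is cellularly embedded in $\Sigma$, and its faces correspond to the outer faces of $G$.

Give the node of $P$ the weight $\lambda(P)\in\{1,2\}$, the distance in $P$ between two of its junctions. In each of the four discs, two junctions are joined by paths of all lengths from $\lambda(P)$ to $3$ that avoid any third junction. So a cycle of $H_0$ with $r\ge2$ nodes and total weight $\lambda$ gives cycles in $G$ of all lengths from $\lambda$ to $3r$. Since $3r\ge6$, every cycle of $H_0$ has weight at least $7$.

Each facial walk of $H_0$ contains a cycle. So the weights $\lambda(P)$, summed over the segments of an outer face $F$, total at least $7$. On the other hand, the length of a segment of $P$, reduced by $1$ if it contains a tip, is at least $\lambda(P)$. These reduced lengths total $|F|-\tau(F)=7$. Therefore every segment of $P$ has reduced length exactly $\lambda(P)$.

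In particular, a patch other than $B_{5,a}$ has boundary length $2\lambda(P)$. It must be $B_{5,b}$ or $B_{5,d}$, with two nonadjacent junctions. Replace each node of weight $2$ by two adjacent vertices of degree $2$. The resulting graph has girth $7$ and all faces of length $7$. It is a frame in $\Sigma$, and $G$ is an expansion of it. This proves Theorem~\ref{thm:core}.\qed

\section{Proofs of Theorems~\ref{thm:plane}, \ref{thm:surface} and~\ref{thm:upper}}

Let $g(G)$ be the least Euler genus of a surface in which $G$ embeds. It equals the sum of the Euler genera of the blocks of $G$; see \cite{SB} and \cite[Section 4.4]{MT}. For a graph with $n$ vertices and $e$ edges, put
\[
s(G)=5n+7g(G)-14-2e.
\]
A $C_6$-free graph with $n\ge6$ falls into one of three cases:
\begin{enumerate}[label=(\alph*)]
\item it satisfies the hypotheses of Theorem~\ref{thm:core};
\item it has a vertex $v$ of degree at most $2$;
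\item it is the union of two smaller graphs $G_1,G_2$ with exactly one common vertex.
\end{enumerate}
Case (c) includes the disconnected graphs with $\delta\ge3$.

\begin{lemma}\label{lem:reduce}
Let $G$ be a $C_6$-free graph with $n\ge1$ vertices. Then either $s(G)\ge\min\{1,(n-19)/2\}$, or $G$ satisfies the hypotheses of Theorem~\ref{thm:core} and $s(G)=0$.
\end{lemma}

\begin{proof}
We use induction on $n$, noting that both alternatives imply $s(G)\ge\min\{0,(n-19)/2\}$. For $n=1,\dots,5$, the least values of $s$ are $-9,-6,-5,-6,-7$, and the claim holds.

Let $n\ge6$. Case (a) is Theorem~\ref{thm:core}. In case (b),
\[
s(G)\ge s(G-v)+1\ge\min\{1,(n-18)/2\}.
\]
In case (c), $s(G)=s(G_1)+s(G_2)+9$. Each $G_i$ has $n_i\ge2$ vertices, so the integer $s(G_i)$ is at least $-8$. If one of these integers is nonnegative, then $s(G)\ge1$. Otherwise
\[
s(G)\ge(n_1+n_2-38)/2+9=(n-19)/2.\qedhere
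\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $n\ge18$, Lemma~\ref{lem:reduce} gives $s(G)\ge-\frac12$, and so $s(G)\ge0$. Since $g\ge g(G)$, the bound follows. If equality holds and $n\ge20$, then $g=g(G)$ and $s(G)=0$. By Lemma~\ref{lem:reduce}, Theorem~\ref{thm:core} applies and shows that $G$ is an expansion of a frame in $\Sigma$. The converse is Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
The upper bound is Theorem~\ref{thm:upper}. If $n\equiv g\pmod2$, it is attained by Theorem~\ref{thm:construct}(ii). Otherwise take an expansion of order $n+1$. Every piece has a nonterminal vertex of degree $3$, and deleting one such vertex leaves $(5n+7g-1)/2-7$ edges. The last assertion follows from Theorems~\ref{thm:upper} and~\ref{thm:construct}(ii).
\end{proof}

For small planar graphs we need one more lemma. Put $\rho(G)=9(n-1)-4e$.

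\begin{lemma}\label{lem:small}
Let $G$ be a $C_6$-free planar graph with $1\le n\le18$. Then either $\rho(G)\ge3$, or $G$ is connected, is $K_1$ or has all blocks equal to $K_5^-$, and has $\rho(G)=0$.
\end{lemma}

\begin{proof}
This is immediate for $n\le5$, and we use induction. In case (a), $\rho(G)=2s(G)+19-n$. Either $s(G)\ge1$, or $G$ is an expansion and $n=16$ by Theorem~\ref{thm:construct}(i). So $\rho(G)\ge3$. In case (c), the claim follows from $\rho(G)=\rho(G_1)+\rho(G_2)$.

In case (b), $\rho(G)=\rho(G-v)+9-4\deg v$. Suppose that $\rho(G)\le2$. Then $\deg v=2$, and $G-v$ is connected with at most four blocks, all equal to $K_5^-$. The two neighbors of $v$ are joined through a chain of these blocks. In each block of the chain, the entry and exit vertices are adjacent, since otherwise $G$ contains a subdivision of $K_5$. Each block therefore offers paths of lengths $1,2,3,4$. So the neighbors of $v$ are joined by a path of length $4$ in $G-v$, and $G$ contains $C_6$, a contradiction.
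\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
First let $n\le18$. Take $q$ copies of $K_5^-$ and one copy of $K_{r+1}$, all sharing a single vertex. This $C_6$-free planar graph has $9q+\binom{r+1}2$ edges. For $r=0,1,2,3$ it has $\rho=0,5,6,3$, respectively. A graph with one more edge would have $\rho=-4,1,2,-1$, which Lemma~\ref{lem:small} excludes. For $n=18$ the value is $37=5n/2-8$.

Now let $n\ge19$. The upper bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:construct}(i). For the lower bounds, note that no two elements of $\mathcal E$ differ by $2$.
\begin{itemize}
\item If $n$ is even and $n\notin\mathcal E$, take an expansion of order $n$.
\item If $n\in\mathcal E$, take an expansion of order $n+2$. Delete a nonterminal vertex of degree $3$ from each of two pieces. This leaves $5n/2-8$ edges.
\item If $n$ is odd and $n+1\notin\mathcal E$, delete a vertex of degree $3$ from an expansion of order $n+1$. This leaves $(5n-15)/2$ edges.
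\item If $n$ is odd and $n+1\in\mathcal E$, take an expansion of order $n+3$. As $w\ge7$, some piece has just two terminals. Deleting its other three vertices removes eight edges, and again leaves $(5n-15)/2$ edges.\qedhere
\end{itemize}
\end{proof}

\section{Conclusions}

The function $\ex_{\mathcal P}(n,C_6)$ is now known at every order, and for $n\ge18$ so are all planar graphs with $\frac52n-7$ edges and no $6$-cycle. We have not classified the extremal graphs at orders where this linear bound is missed, that is, for odd $n$ and for $n\in\mathcal E$.

On other surfaces, Theorem~\ref{thm:surface} locates the order from which the formula always holds up to an absolute additive constant. We did not optimize that constant. By Theorem~\ref{thm:upper}, for $n\equiv g\pmod2$ and $n\ge20$ the formula holds exactly when $\Sigma$ carries a frame with $w$ vertices of degree $2$ and $p$ disjoint pairs such that $n=18w-4p+49(g-2)$. It would be interesting to list the exceptional orders for the projective plane and the torus.

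\end{document}
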